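\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tg}{\tilde{\gamma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Property $(\beta)$ of Rolewicz and Lipschitz quotients of subsets of $\ell_p$-sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every separable Banach space with property $(\beta)$ is a Lipschitz quotient of a subset of $(\sum_n\ell_\infty^n)_{\ell_p}$, for every $p$ larger than the power type of its modulus of asymptotic uniform convexity. Likewise, every separable superreflexive space is a Lipschitz quotient of a subset of $\ell_p$, for every $p$ larger than the power type of its modulus of convexity. These are converses to the known preservation theorems for property $(\beta)$ and for Markov convexity. We also show that $L_q$, $1<q<2$, is a Lipschitz quotient of a subset of Hilbert space.
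\end{abstract}

\maketitle

\section{Introduction}

A map $f:S\to Y$ between metric spaces is a Lipschitz quotient mapping if there are $c,L>0$ such that
$$B(f(x),cr)\subseteq f(B(x,r))\subseteq B(f(x),Lr)\qquad(x\in S,\ r>0).$$
We call $Y$ a \emph{Lipschitz subquotient} of $X$ if some subset of $X$ admits such a mapping onto $Y$. Restricting $f$ to a preimage shows that subspaces of a Lipschitz subquotient are again Lipschitz subquotients. All Banach spaces below are real.

\medskip

A Banach space has property $(\beta)$ if for each $t>0$ there is $\delta>0$ such that, for every $x$ and every $t$-separated sequence $(x_n)$ in the unit ball, $\|x-x_n\|\le2(1-\delta)$ for some $n$. Its norm is asymptotically uniformly convex (AUC) of power type $q$ if
$$\inf_{\|x\|=1}\ \sup_{\operatorname{codim}X_0<\infty}\ \inf_{z\in X_0,\,\|z\|\ge t}\|x+z\|-1\ge ct^q\qquad(0<t\le1).$$
A $(\beta)$-modulus of power type $q$ implies this estimate \cite[Section 4]{DKR}. We call a space \emph{$q$-convex} if it has an equivalent norm whose modulus of convexity is of power type $q$. We write $X_p=(\sum_n\ell_\infty^n)_{\ell_p}$. For $1<p<\infty$ this space has property $(\beta)$ \cite[Proposition 5.1]{DKLR}.

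\medskip

Two kinds of convexity are known to pass to Lipschitz subquotients. Following Lima and Randrianarivony \cite{LR}, Dilworth, Kutzarova and Randrianarivony \cite{DKR} proved that having an equivalent norm with property $(\beta)$ passes to separable uniform quotients. The version for quotients of subsets is \cite[Theorem 4.4]{Z}; see also \cite{BZ}. Mendel and Naor \cite{MN} proved, by means of the Markov convexity of \cite{LNP}, that a Banach space which is a Lipschitz subquotient of a $p$-convex space is $p$-convex. Quotients of a \emph{whole} space can be far more rigid. A Lipschitz quotient of $\ell_2$ is isomorphic to a Hilbert space \cite{BJLPS}, and $\ell_2$ is not a Lipschitz quotient of $\ell_p$ for $p>2$ \cite{JLPS}. One is led to ask what else a subquotient remembers: type, smoothness, asymptotic smoothness?

\medskip

We show that, up to the endpoint exponent, convexity is the only obstruction. Let $Y$ be a separable Banach space.
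\begin{itemize}
\item If $Y$ is $q$-convex, it is a Lipschitz subquotient of $\ell_p$ for all $p>q$ (Theorem \ref{super}).
\item If $Y$ has property $(\beta)$ and an equivalent AUC norm of power type $q$, it is a Lipschitz subquotient of $X_p$ for all $p>q$ (Theorem \ref{beta}).
\item For $1<q<2$, the space $L_q$ is a Lipschitz subquotient of $\ell_2$ (Theorem \ref{hilbert}).
\end{itemize}
Thus the separable spaces with a $(\beta)$-renorming are exactly the Lipschitz subquotients of the spaces $X_p$, and the separable superreflexive spaces are exactly those of the spaces $\ell_p$, where $1<p<\infty$. The third result shows that subquotients of Hilbert space need not have any fixed type larger than $1$.

\medskip

The closest earlier constructions known to us concern trees. Johnson, Lindenstrauss, Preiss and Schechtman \cite{JLPS2} obtained every separable Banach space as a Lipschitz quotient of a metric tree, and we too begin with a tree of paths in $Y$. That tree does not embed bi-Lipschitzly into a space with property $(\beta)$ \cite{BKL}. We therefore separate two of its branches only by as much as their endpoints are separated in $Y$. Giving each branch its own coordinates is the device used in the tree embeddings of \cite{B} and \cite{LNP}. To decide when a branch needs them, we borrow square functions, Carleson packing and corona decompositions from the theory of rectifiability \cite{J,DS}.

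Section \ref{s2} sets up the construction and treats superreflexive spaces. Section \ref{s3} treats property $(\beta)$. Section \ref{s4} deals with Hilbert space and with the sharpness of the exponents. Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on the range space and the exponents.

\section{Case when the range space is superreflexive}\label{s2}

\begin{thm}\label{super}
Let $2\le q<p<\infty$. Every separable $q$-convex Banach space is a Lipschitz quotient of a closed subset of $\ell_p$.
\end{thm}

The next two subsections apply to any separable space $Y$ and are used throughout the article.

\subsection{The set of paths}

Fix a countable dense subset $\mathcal V$ of $B_Y$. Let $\Gamma$ be the countable set of continuous, piecewise affine paths $\gamma:\R\to Y$ which vanish on $(-\infty,0]$, have finitely many breakpoints, all rational, and have velocity $v=\gamma'$ in $\mathcal V$ on each piece of $(0,\infty)$. A quantity associated with $\gamma$ is \emph{known at time $t$} if it depends only on $\gamma|_{(-\infty,t]}$.

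A map $\varphi:\Gamma\times[0,\infty)\to X$ is \emph{admissible} if $\varphi(\gamma,t)$ is known at time $t$ and is Lipschitz in $t$, uniformly in $\gamma$. A \emph{fork} is a triple $(\gamma,\tg,t)$ such that
$$m:=\max\{s:\gamma=\tg\text{ on }(-\infty,s]\}<t.$$
For a fork we always write $n=t-m$. Note that $m\ge0$ and $\|\gamma(t)-\tg(t)\|\le2n$.

\begin{prop}\label{red}
Let $X$ be a Banach space. Suppose that $\varphi:\Gamma\times[0,\infty)\to X$ is admissible and that every fork satisfies
\begin{equation}\label{goal}
\|\gamma(t)-\tg(t)\|\lesssim\Delta:=\|\varphi(\gamma,t)-\varphi(\tg,t)\|.
\end{equation}
Then $Y$ is a Lipschitz quotient of a closed subset of $\R\oplus X$.
\end{prop}

\begin{proof}
Let $S_0=\{(t,\varphi(\gamma,t)):\gamma\in\Gamma,\ t\ge0\text{ rational}\}$. By \eqref{goal} and the Lipschitz dependence on time,
$$\|\gamma(t)-\tg(t')\|\lesssim|t-t'|+\|\varphi(\gamma,t)-\varphi(\tg,t')\|.$$
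So $f(t,\varphi(\gamma,t))=\gamma(t)$ is well defined and extends to a Lipschitz map on $S=\overline{S_0}$.

Let $x=(t,\varphi(\gamma,t))\in S_0$ and $\rho=\|y-f(x)\|>0$. Choose a rational $h\in[\rho,2\rho]$ and $v\in\mathcal V$ with $\|f(x)+hv-y\|\le\rho/2$. Following $\gamma$ up to time $t$, and then moving with velocity $v$ for time $h$, gives $x_1\in S_0$ with $\|x_1-x\|\lesssim\rho$ and $\|f(x_1)-y\|\le\rho/2$. Iterating and passing to the limit, we get $x'\in S$ with $f(x')=y$ and $\|x'-x\|\lesssim\rho$. For $x\in S$, first move to a point of $S_0$ within distance $\rho$.
\end{proof}

\subsection{Private coordinates}

Let $\D$ denote either of the two shifted dyadic grids
$$\{2^k([0,1)+j+(-1)^k\alpha):j,k\in\mathbb Z\},\qquad\alpha\in\{0,1/3\}.$$
For every fork, one of the grids contains an interval $I\supseteq[m,t]$ with $|I|\le6n$. Indeed, if $3n<2^k\le6n$, then $[m,t]$ contains at most one endpoint of an interval of length $2^k$ from the two grids together.

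For $K\in\D$, let $a_K$ be its left endpoint and $\hat K$ its parent, and put
$$s_K=a_K-|K|,\qquad 3K=[s_K,a_K+2|K|],\qquad\Lambda(s,K)=a_K+2|K|-s.$$
Sums over $K\subseteq I$ run over $\D$. Our maps take values in $\ell_p$-sums of countably many blocks. A block \emph{opened at time $a$} comes in a separate copy for each restriction $\gamma|_{(-\infty,a]}$. Each path uses only its own copy, and the block is zero up to time $a$. In a fork, the two paths use the same copy if $a\le m$, and different copies if $a>m$.

\begin{lem}\label{private}
Let $1<p<\infty$. Suppose that the numbers $w_K=w_K(\gamma)\ge0$, $K\in\D$, are known at time $s_K$, vanish if $s_K\le0$, and satisfy
$$\sum_{K\subseteq I}w_K^p|K|\lesssim|I|\qquad(I\in\D,\ \gamma\in\Gamma).$$
Then there is an admissible $\psi$ with values in $\ell_p$ such that, for every fork and every $K\ni t$ with $|K|\le6n$,
$$w_K(\gamma)|K|\lesssim\|\psi(\gamma,t)-\psi(\tg,t)\|.$$
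\end{lem}

\begin{proof}
For $L\in\D$, let $\bar w_L$ be the maximum of $w_K$ over the two intervals $K$ with $|K|=16|L|$ and $L\subseteq[s_K,a_K+|K|)$. It is known at time $a_L$ and vanishes if $a_L\le0$. For $L\subseteq I$ these intervals $K$ lie in two fixed grid intervals of length $16|I|$. Hence $\sum_{L\subseteq I}\bar w_L^p|L|\le A|I|$ for some constant $A>0$. Put
$$F_L=\Big\{\tau\in L:\sum_{\tau\in L'\subseteq L}\bar w_{L'}^p\le2A\Big\}.$$
Whether $\tau\in F_L$ is known at time $\tau$, and $|F_L|\ge|L|/2$ by Chebyshev's inequality. For each $L$, open a one-dimensional block at time $a_L$, with value $\bar w_L|F_L\cap(-\infty,t]|$ at time $t$. For each $\tau$ we have $\sum_{L:\tau\in F_L}\bar w_L^p\le2A$, as one sees by considering the largest interval in a finite subsum. So the resulting map $\psi$ is admissible.

Given $K$ as in the statement, the interval $(t-|K|/6,t]$ lies in both $(m,t]$ and $[s_K,a_K+|K|)$. It contains some $L\in\D$ with $|L|=|K|/16$. In the copy of this block used by $\gamma$, the value of $\psi(\gamma,t)$ is at least $w_K|L|/2$, and that of $\psi(\tg,t)$ is zero.
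\end{proof}

The gap between $p$ and $q$ will be used through the following observation. If $0<\theta<1$, $0\le b_k\lesssim1$ and $2^kb_k^\theta\lesssim\Delta$ for all $k$ in some set of integers, then
\begin{equation}\label{sum}
\sum_k2^kb_k\lesssim\sum_{2^k\le\Delta}2^k+\sum_{2^k>\Delta}2^k(\Delta/2^k)^{1/\theta}\lesssim\Delta.
\end{equation}

\subsection{Proof of Theorem \ref{super}}

After renorming (see \cite{P}), there is $c>0$ such that
$$\Big\|\frac{x+y}2\Big\|^q+c\|x-y\|^q\le\frac{\|x\|^q+\|y\|^q}2\qquad(x,y\in Y).$$
For $h$ an integer power of $2$, let $V_h(t)=(\gamma(t)-\gamma(t-h))/h$ and $D_h(t)=\|V_h(t)-V_h(t-h)\|$. We have $\|V_h\|\le1$ and $2V_{2h}(t)=V_h(t)+V_h(t-h)$. So for every bounded interval $W$,
\begin{equation}\label{tele}
c\int_WD_h^q\le\int_W\|V_h\|^q-\int_W\|V_{2h}\|^q+h.
\end{equation}
Fix one of the grids, and define
$$b_K=\frac1{|K|}\int_{s_K-8|K|}^{s_K}D_{2|K|}(s)\,ds\le16.$$
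Given $I\in\D$, sum \eqref{tele} over $h\le2|I|$ with $W=[a_I-9|I|,a_I+|I|]$. Jensen's inequality then gives $\sum_{K\subseteq I}b_K^q|K|\lesssim|I|$. Let $\varphi$ be the map given by Lemma \ref{private} for $w_K=b_K^{q/p}$.

To verify \eqref{goal}, we extrapolate the path from its past. Write $M_hg(t)=h^{-1}\int_{t-h}^tg$ and $Tg(t)=g(t-h)$, and set
$$G_h=\tfrac12(5T-3T^2)M_h.$$
Then $G_h\gamma(t)$ is known at time $t-h$, and it tends to $\gamma(t)$ as $h\to0$. Since $M_{2h}=\frac12(1+T)M_h$, a multiplication of polynomials gives
$$G_h-G_{2h}=\tfrac14(10T+9T^2+3T^3)M_h(1-T)^2.$$
As $\|(1-T)^2\gamma\|=hD_h$, we obtain
$$\|G_h\gamma(t)-G_{2h}\gamma(t)\|\le\frac52\int_{t-4h}^{t-h}D_h\le\frac52|K|b_K,$$
where $K\ni t$ has length $h/2$.

Consider a fork, and let $H$ be the power of $2$ with $n\le H<2n$. Then $G_H\gamma(t)=G_H\tg(t)$, so
$$\|\gamma(t)-\tg(t)\|\lesssim\sum_{K\ni t,\ |K|\le n}|K|\big(b_K(\gamma)+b_K(\tg)\big).$$
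For these $K$, Lemma \ref{private} gives $|K|b_K^{q/p}\lesssim\Delta$ for both paths. Now \eqref{sum} yields \eqref{goal}, and Proposition \ref{red} applies. \qed

\section{Removing the superreflexivity assumption}\label{s3}

\begin{thm}\label{beta}
Let $1<q<p<\infty$. Let $Y$ be a separable Banach space which has an equivalent norm with property $(\beta)$ and an equivalent AUC norm of power type $q$. Then $Y$ is a Lipschitz quotient of a closed subset of $X_p$.
\end{thm}

We may assume that $Y$ is infinite-dimensional. By \cite[Theorem 6.3]{DKLR}, $Y$ is reflexive and has an equivalent asymptotically uniformly smooth norm of some power type $r$, with $1<r\le q$. By the usual pruning argument, the two power types give lower $\ell_q$ and upper $\ell_r$ estimates along a branch of every normalized weakly null tree. A theorem of Odell and Schlumprecht \cite[Theorem 1.7]{OS} then embeds $Y$ into a space with a finite-dimensional decomposition in which all finite sequences of successive blocks satisfy
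\begin{equation}\label{fdd}
\Big(\sum\|z_j\|^q\Big)^{1/q}\lesssim\Big\|\sum z_j\Big\|\lesssim\Big(\sum\|z_j\|^r\Big)^{1/r}.
\end{equation}
So we assume that $Y$ itself has such a decomposition, and we let $\mathcal V$ consist of finitely supported vectors.

The square function of Section \ref{s2} is no longer available. Instead, the motion of a path in directions that it has already used will be recorded in finite-dimensional blocks. We first describe how such a block follows the path.

\subsection{Following a function with bounded speed}

Let $g$ be a continuous real function on $\overline D$, where $D\in\D$. Let $E\subseteq\R$ be measurable and $\kappa>0$. The \emph{follower} of $g$ with data $(D,E,\kappa)$ is the Lipschitz function $u$ on $\overline D$ such that $u(a_D)=g(a_D)$, $|u'|\le2\kappa\one_E$ a.e., and
$$u'=2\kappa\one_E\operatorname{sign}(g-u)\quad\text{a.e. on }\{u\ne g\}.$$
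It exists: replace $\operatorname{sign}(x)$ by $\max(-1,\min(kx,1))$, solve the differential equation, and take a uniform limit along a subsequence. It is unique on each initial segment of $D$. Indeed, where two solutions satisfy $u>\tilde u$, either $u>g$ or $\tilde u<g$, and in both cases $u'\le\tilde u'$ a.e. In particular, $u(t)$ depends only on $g$ and $E$ up to time $t$.

\begin{lem}\label{follow}
Let $K\subseteq D$ and $s_K\ge a_D$. Suppose that for all $s\in[a_D,s_K]$,
$$|g(s_K)-g(s)|\le\kappa\Lambda(s,K)\quad\text{and}\quad|[s,s_K]\setminus E|\le\tfrac3{10}\Lambda(s,K).$$
Then $|u(t)-g(s_K)|\le10\kappa|K|$ for all $t\in K$.
\end{lem}

\begin{proof}
Let $s\le s_K$ be the last time at which $u=g$, and let $\Lambda=\Lambda(s,K)=s_K-s+3|K|$. The sign of $g-u$ is constant on $(s,s_K]$. Therefore
$$|g(s_K)-u(s_K)|\le\kappa\Lambda-2\kappa\big(\tfrac7{10}\Lambda-3|K|\big)\le6\kappa|K|.$$
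Also $|u(t)-u(s_K)|\le4\kappa|K|$.
\end{proof}

The set $E$ allows us to keep only a bounded number of followers moving at once. Call $\cT\subseteq\D$ \emph{$A$-Carleson} if $\sum_{K\in\cT,\,K\subseteq I}|K|\le A|I|$ for all $I\in\D$. The \emph{children} of $D\in\cT$ are the maximal members of $\cT$ strictly inside $D$. Put
$$E_D=\{\tau\in D:\text{at most $10A$ members of $\cT$ strictly inside $D$ contain }\tau\}.$$

\begin{lem}\label{pause}
Each $\tau$ belongs to at most $10A+1$ of the sets $E_D$. If $K\subseteq D$ and $3K\not\subseteq3K'$ for every child $K'$ of $D$, then $|[s,s_K]\setminus E_D|\le\frac3{10}\Lambda(s,K)$ for all $s\in[a_D,s_K]$.
\end{lem}

\begin{proof}
The first assertion holds because the intervals containing $\tau$ are nested. For the second, $D\setminus E_D$ is covered by the children of $D$. By Chebyshev's inequality it occupies at most a tenth of each of them. If a child $K'$ meets $[s,s_K]$ at $x$, then $3K\subseteq[x,x+\Lambda(s,K)]$, which forces $|K'|<\Lambda(s,K)$. So the children meeting $[s,s_K]$ have total length at most $3\Lambda(s,K)$.
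\end{proof}

\subsection{Stopping intervals}

Fix $\gamma\in\Gamma$. Let $P(s)$ be the natural projection onto the shortest initial segment of the decomposition whose span contains $\gamma((-\infty,s])$. Thus $P(s)=0$ for $s\le0$. Write $Q(s,s')=P(s')-P(s)$. Away from the breakpoints, $P$ is locally constant and $P(\tau)v(\tau)=v(\tau)$. By \eqref{fdd}, for pairwise disjoint intervals $(s_j,s_j')$,
\begin{equation}\label{low}
\sum_j\|Q(s_j,s_j')v(\tau)\|^q\lesssim1.
\end{equation}

\begin{lem}\label{new}
Let $\beta_K=|K|^{-1}\sup_{t\in K}\|(\Id-P(a_K))\gamma(t)\|$. Then $\sum_{K\subseteq I}\beta_K^q|K|\lesssim|I|$ for all $I\in\D$.
\end{lem}

\begin{proof}
For $L\in\D$ with right half $L^+$, put $Q_L=Q(a_L,a_{L^+})$ and $c_L=|L|^{-1}\int_{L^+}\|Q_Lv\|$. For a given $\tau$, the left halves of the intervals $L$ with $\tau\in L^+$ are disjoint. So \eqref{low} and Jensen's inequality give $\sum_{L\subseteq I}c_L^q|L|\lesssim|I|$.

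For almost every $\tau\in K$, telescoping gives
$$(\Id-P(a_K))v(\tau)=\sum_{L\subseteq K,\ \tau\in L^+}Q_Lv(\tau),$$
with uniformly bounded partial sums. Integrate this from $a_K$ to $t$. The terms with $|L|=2^{-j}|K|$ are successive blocks, of norms at most $c_L|L|$. The upper estimate in \eqref{fdd} and $r\le q$ yield
$$\beta_K\lesssim\sum_{j\ge0}2^{-j(1-1/r)}\Big(\frac1{|K|}\sum_{L\subseteq K,\ |L|=2^{-j}|K|}c_L^q|L|\Big)^{1/q}.$$
Since $r>1$, Minkowski's inequality completes the proof.
\end{proof}

Fix $0<\eps\le1$. We define projections $P_K$ and a family $\cS\subseteq\D$ of \emph{stopping intervals}, going from large intervals to small ones. If $s_K\le0$, then $P_K=0$ and $K\notin\cS$. This covers all sufficiently large ancestors of any interval. Otherwise, $K\in\cS$ if there are $s<s'\le s_K$ with
\begin{equation}\label{stop}
\|(\Id-P_{\hat K})(\gamma(s')-\gamma(s))\|>\eps\Lambda(s,K).
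\end{equation}
We set $P_K=P(a_K)$ if $K\in\cS$, and $P_K=P_{\hat K}$ if not. In every case,
\begin{equation}\label{good}
\|(\Id-P_K)(\gamma(s')-\gamma(s))\|\le\eps\Lambda(s,K)\qquad(s<s'\le s_K).
\end{equation}
Comparing \eqref{stop} with \eqref{good}, we see that
\begin{equation}\label{reg}
K'\in\cS\ \text{ and }\ P_{\hat K'}=P_K\quad\Longrightarrow\quad3K\not\subseteq3K'.
\end{equation}

By induction, whether $K\in\cS$ is known at time $s_K$, and $P_K$ is known at time $a_K$. Indeed, $P_{\hat K}$ is either zero or $P(a_J)$, where $J$ is the last stopping ancestor. If $a_J\le s_K$, this projection is known at time $s_K$. If $a_J>s_K$, the left side of \eqref{stop} vanishes.

\begin{lem}\label{pack}
The family $\cS$ is $C\eps^{-q}$-Carleson, with $C$ independent of $\eps$, $\gamma$ and the grid.
\end{lem}

\begin{proof}
Fix $J\in\cS$. Define a function $U_J$, equal to zero outside $J$, by
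$$U_J(\tau)=\begin{cases}\|Q(a_J,a_K)v(\tau)\|+\beta_K&\text{if $\tau$ lies in a child $K$ of $J$},\\ \|Q(a_J,\tau)v(\tau)\|&\text{for the other }\tau\in J.\end{cases}$$
Let $K_1$ be a child of $J$, and let $s<s'$ satisfy \eqref{stop} for $K_1$. Since $\Id-P(a_J)$ annihilates the path before time $a_J$, we may assume that $s\ge a_J$. Put $\Lambda=\Lambda(s,K_1)\ge3|K_1|$.

If a child $K$ of $J$ meets $[s,s']$ at $x$, then $3\hat K_1\subseteq[x-2\Lambda,x+2\Lambda]$. Since $P_{\hat K}=P_{\hat K_1}$, \eqref{reg} forces $|K|<2\Lambda$. Hence all these children, as well as $K_1$, lie in $W=[s-2\Lambda,s+3\Lambda]$.

On each child $K$, write $\Id-P(a_J)=Q(a_J,a_K)+(\Id-P(a_K))$. The integral of $(\Id-P(a_K))v$ over $K\cap[s,s']$ has norm at most $2\beta_K|K|$. It follows that
$$\eps\Lambda<\Big\|\int_s^{s'}(\Id-P(a_J))v\Big\|\le2\int_WU_J.$$
So the uncentered Hardy--Littlewood maximal function of $U_J$ is at least $\eps/10$ on $K_1$. By the maximal theorem, the children of $J$ have total length $\lesssim\eps^{-q}\int U_J^q$.

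Now sum over $J\in\cS$ with $J\subseteq I$. For a fixed $\tau$, the time intervals $(a_J,a_K)$ or $(a_J,\tau)$ occurring in the values $U_J(\tau)$ are disjoint. Also, each $K$ is a child of at most one $J$. Thus \eqref{low} and Lemma \ref{new} give $\sum_J\int U_J^q\lesssim|I|$. The stopping intervals in $I$ that have not been counted are the maximal ones, and they are disjoint.
\end{proof}

\subsection{Proof of Theorem \ref{beta}}

Choose $\theta\in(q/p,1)$ and let $\eps_i=2^{-i}$, $i\ge0$. We carry out the following construction for both grids, and let $\varphi$ be the $\ell_p$-sum of all the maps obtained.

Let $\cS_i$ and $P_K^i$ correspond to $\eps_i$. Since $\gamma$ is $1$-Lipschitz, $\cS_0=\emptyset$ and $P_K^0=0$. For $i\ge1$ put
$$\cT_i=\cS_{i-1}\cup\cS_i,\qquad R_K^i=P_K^i-P_K^{i-1}.$$
The family $\cT_i$ is $A_i$-Carleson, where $A_i$ is a fixed multiple of $\eps_i^{-q}$. By \eqref{good}, if $x=\gamma(s')-\gamma(s)$ with $s<s'\le s_K$, then
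\begin{equation}\label{split}
x=\sum_{i\ge1}R_K^ix\quad\text{and}\quad\|R_K^ix\|\le3\eps_i\Lambda(s,K).
\end{equation}

The first component of $\varphi$ is given by Lemma \ref{private} for $w_K=\max\{\eps_i^\theta:K\in\cT_i\}$, with $\max\emptyset=0$. Its hypothesis holds because $\sum_i\eps_i^{\theta p-q}<\infty$.

The other components are followers. For each initial segment of the decomposition, fix a finite set of norm-one functionals which is $2$-norming for its span. Given $i\ge1$ and $D\in\cT_i$, let $\mathcal F$ be the set associated with the range of $P(a_D)$. This range contains the range of $R_D^i$. For $z^*\in\mathcal F$, let $u_{z^*}$ be the follower of $z^*(R_D^i\gamma(\cdot))$ with data $(D,E_D,3\eps_i)$, where $E_D$ is formed from $\cT_i$. At time $a_D$, open a block $\ell_\infty(\mathcal F)$ with value
$$\eps_i^{\theta-1}\big(u_{z^*}(t)-u_{z^*}(a_D)\big)_{z^*\in\mathcal F}\qquad(t\in\overline D),$$
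and keep it constant after the end of $D$. This value is known at time $t$.

Such a block moves only on $E_D$, at speed at most $6\eps_i^\theta$. By Lemma \ref{pause}, the $p$th powers of the speeds of all these blocks sum to at most a constant times $\sum_i\eps_i^{\theta p}(10A_i+1)<\infty$. So $\varphi$ is admissible. Its range lies in a countable $\ell_p$-sum of spaces $\ell_\infty^d$, which embeds in $X_p$.

It remains to prove \eqref{goal}. Given a fork, choose a grid and an interval $I\supseteq[m,t]$ in it with $|I|\le6n$. Let $I=K_0\supset K_1\supset\cdots$ be the chain of its grid subintervals containing $t$. Write $s_k=s_{K_k}$ and $s_\infty=t$. Note that $s_0\le m$ and $\Lambda(s_{k-1},K_k)\le5|K_k|$. By \eqref{split},
$$\gamma(t)-\gamma(s_0)=\sum_{i\ge1}y_i,\qquad y_i:=\sum_{k\ge1}R^i_{K_k}\big(\gamma(s_k)-\gamma(s_{k-1})\big),$$
and the term with indices $i,k$ has norm at most $15\eps_i|K_k|$. Objects associated with $\tg$ will carry a tilde. It is enough to show that
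\begin{equation}\label{level}
\|y_i-\tilde y_i\|\lesssim\eps_i^{1-\theta}\Delta\qquad(i\ge1),
\end{equation}
since summing over $i$ then gives \eqref{goal}.

Fix $i$. Let $\lambda$ be the length of the largest $K_k$, $k\ge1$, that belongs to $\cT_i$, with $\lambda=0$ if there is none. Lemma \ref{private} gives
\begin{equation}\label{lam}
\eps_i(\lambda+\tilde\lambda)\lesssim\eps_i^{1-\theta}\Delta.
\end{equation}
We always have $\|y_i\|,\|\tilde y_i\|\lesssim\eps_in$. So we may assume that $\lambda,\tilde\lambda<n/2$. Define $l$ by $|K_l|=2\lambda$, with $l=\infty$ if $\lambda=0$. For $k\le l$ we have $R^i_{K_k}=R^i_I$, and therefore
$$y_i=R_I^i\big(\gamma(s_l)-\gamma(s_0)\big)+O(\eps_i\lambda).$$
The operator $R_I^i$ is the same for both paths, because $a_I\le m$. If no member of $\cT_i$ contains $I$, this operator is zero and \eqref{level} follows from \eqref{lam}.

Otherwise, let $D$ be the smallest member of $\cT_i$ containing $I$. Then $R_I^i=R_D^i$, and both paths use the same copy of the block of $(i,D)$. Let $K=K_k$ with $k\le l$ and $|K|<n$. We have $a_K>m\ge a_D$, hence $s_K\ge a_D$. Every child $K'$ of $D$ in $\cT_i$ belongs to $\cS_j$ for $j=i-1$ or $j=i$, and $P^j_{\hat K'}=P^j_D=P^j_K$. So $3K\not\subseteq3K'$ by \eqref{reg}. Lemma \ref{pause} and \eqref{split} now supply the hypotheses of Lemma \ref{follow}. Taking $k=l$, or letting $k\to\infty$ if $l=\infty$, we get
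$$|u_{z^*}(t)-z^*(R_D^i\gamma(s_l))|\le60\eps_i\lambda\qquad(z^*\in\mathcal F).$$
The same holds for $\tg$. The shared block gives $|u_{z^*}(t)-\tilde u_{z^*}(t)|\le\eps_i^{1-\theta}\Delta$. Since $\mathcal F$ is $2$-norming,
$$\|R_D^i(\gamma(s_l)-\tg(s_{\tilde l}))\|\lesssim\eps_i^{1-\theta}\Delta+\eps_i(\lambda+\tilde\lambda).$$
Together with \eqref{lam}, this proves \eqref{level}. Proposition \ref{red} finishes the proof. \qed

\section{Hilbert space and sharpness of the exponents}\label{s4}

For $1<q<2$ the space $L_q$ is $2$-convex, so Theorem \ref{super} applies to it for all $p>2$. In this case we can reach the endpoint.

\begin{thm}\label{hilbert}
For $1<q<2$, the space $L_q[0,1]$ is a Lipschitz quotient of a closed subset of $\ell_2$.
\end{thm}

\begin{proof}
Let $\mathcal V$ consist of step functions, so that each path has only finitely many distinct coordinate functions $\gamma(\cdot,\omega)$, $\omega\in[0,1]$. As before, we use both grids. Put $\D_+=\{K\in\D:s_K>0\}$.

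\smallskip
\emph{Stopping intervals.} For $K\subseteq J$ in $\D_+$, define
$$H_{J,K}(\omega)=\sup\Big\{\frac{|\gamma(s',\omega)-\gamma(s,\omega)|}{\Lambda(s,K)}:a_J\le s<s'\le s_K\Big\},$$
with $\sup\emptyset=0$. If $3K\subseteq3K'$, then $H_{J,K}\ge H_{J,K'}$. Let $\cS$ be the family generated as follows. It contains the maximal members of $\D_+$. The children of $J\in\cS$ are the maximal $K\subseteq J$ with $\|H_{J,K}\|_q>B$, where $B$ is a constant.

The number $H_{J,K}(\omega)$ is at most the maximal function of $\one_Jv(\cdot,\omega)$ at any point of $K$. By the maximal theorem and Fubini's theorem, we can choose $B=B(q)$ so that the children of $J$ cover at most half of $J$. Then $\cS$ is $2$-Carleson. Form the sets $E_J$ from $\cS$.

Let $\cC(J)$ be the set of $K\subseteq J$ that are not contained in a child of $J$. If $K\in\cC(J)$ and $K'$ is a child of $J$, then $3K\not\subseteq3K'$, by monotonicity of $H$. For $K\in\cC(J)$, let $h_K(\omega)$ be $H_{J,K}(\omega)$ rounded up to an integer power of $2$, with zero left unchanged. Thus $h_J=0$ and $\|h_K\|_q\le2B$. Put $d_J=0$, and
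$$d_K=h_K\one_{\{h_K>h_{\hat K}\}}\qquad(K\in\cC(J),\ K\ne J).$$
The functions $h_K$ and $d_K$, and whether $K\in\cS$, are known at time $s_K$. Along a chain in $\cC(J)$, the nonzero values $d_K(\omega)$ at least double each time. Hence, for every $\tau$ and $J$,
\begin{equation}\label{geom}
\sum_{K\in\cC(J),\ K\ni\tau}\|d_K\|_q^q\lesssim1.
\end{equation}

\smallskip
\emph{The map.} Set $w_K=1$ for $K\in\cS$, $w_K=\|d_K\|_q^{q/2}$ for $K\in\D_+\setminus\cS$, and $w_K=0$ otherwise. By \eqref{geom} and the packing of $\cS$, Lemma \ref{private} applies with $p=2$. It gives the first component of $\varphi$.

For $K\in\cC(J)$ and $d_K(\omega)>0$, let $u_{K,\omega}$ be the follower of $\gamma(\cdot,\omega)$ with data $(K,E_J,d_K(\omega))$. At time $a_K$, open a block $L_2[0,1]$ whose value at time $t\in\overline K$ is
$$\omega\longmapsto d_K(\omega)^{q/2-1}\big(u_{K,\omega}(t)-u_{K,\omega}(a_K)\big),$$
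understood to be zero where $d_K=0$. Keep it constant afterwards. The square of its speed is at most $4\|d_K\|_q^q\one_{K\cap E_J}$. By \eqref{geom} and Lemma \ref{pause}, we obtain an admissible map $\varphi$ into a separable Hilbert space.

\smallskip
\emph{Proof of \eqref{goal}.} Given a fork, take $I$, $K_k$ and $s_k$ as in Section \ref{s3}. Let $\lambda$ be the length of the largest $K_k\in\cS$ with $k\ge1$, or zero if there is none. Lemma \ref{private} gives $\lambda,\tilde\lambda\lesssim\Delta$, so we may assume that $\lambda,\tilde\lambda\le n/4$.

This forces $I\in\D_+$. Otherwise the maximal member of $\D_+$ containing $t$ would be some $K_k$ with $k\ge1$, and its length would exceed $t/4\ge n/4$. Hence $I\in\cC(J)$ for an interval $J$ common to both paths, and $h_I$ is also common to both.

Let $k^*\le\infty$ be the last index with $K_{k^*}\in\cC(J)$. Define $k_0\le k^*$ by $n/4<|K_{k_0}|\le n/2$, so that $s_{k_0}\ge m$. Consider the function
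$$e=|\gamma(t)-\gamma(s_{k^*})|+\lambda h_I+\sum_{1\le k\le k^*}|K_k|d_{K_k}.$$
Lemma \ref{private} and \eqref{sum}, with $\theta=q/2$, give $\|e\|_q\lesssim\Delta$. Similarly $\|\tilde e\|_q\lesssim\Delta$.

Fix $\omega$ and omit it from the notation. Let $l\le k^*$, possibly infinite, be the last index with $h_{K_l}=h_I$. For $l<k\le k^*$ we have $h_{K_k}=d_{K_j}$ for some $l<j\le k$. Moreover, either $h_I\le d_{K_{l+1}}$ or $|K_l|=2\lambda$, where $|K_\infty|=0$. Consequently,
\begin{equation}\label{err}
|K_l|h_I+\sum_{l<k\le k^*}|K_k|h_{K_k}\lesssim e.
\end{equation}
By the definition of $H$, we also have
\begin{equation}\label{inc}
|\gamma(s_{k_0})-\gamma(m)|\lesssim|K_{k_0}|h_{K_{k_0}},\qquad|\gamma(s_k)-\gamma(s_{k-1})|\le5|K_k|h_{K_k}\quad(k_0<k\le k^*).
\end{equation}

If $h_I>0$, let $D\supseteq I$ be the member of $\cC(J)$ with $d_D(\omega)=h_I(\omega)$, and put $\xi(\omega)=u_{D,\omega}(t)-\tilde u_{D,\omega}(t)$. If $h_I=0$, put $\xi(\omega)=0$. We claim that
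\begin{equation}\label{point}
|\gamma(t)-\tg(t)|\lesssim|\xi|+e+\tilde e.
\end{equation}

Suppose first that $\min(l,\tilde l)<k_0$. Then \eqref{err} gives $nh_I\lesssim e+\tilde e$. By \eqref{err} and \eqref{inc}, $|\gamma(t)-\gamma(m)|\lesssim nh_I+e$, and likewise for $\tg$. This proves \eqref{point} in this case.

Suppose next that $l,\tilde l\ge k_0$. Then \eqref{err} and \eqref{inc} give $|\gamma(t)-\gamma(s_l)|\lesssim e$. If $h_I=0$, then $\gamma(s_l)=\gamma(m)$. If $h_I>0$, apply Lemma \ref{follow} with $K=K_l$ and $\kappa=h_I$, passing to the limit if $l=\infty$. Its hypotheses follow from the definition of $H$ and from Lemma \ref{pause} for $J$. We get
$$|u_{D,\omega}(t)-\gamma(s_l)|\le10|K_l|h_I\lesssim e.$$
The same statements hold for $\tg$, and \eqref{point} follows.

Finally, the blocks of the intervals $D\supseteq I$ are shared by the two paths, so $\int_{\{h_I>0\}}\xi^2h_I^{q-2}\le\Delta^2$. H\"older's inequality gives
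$$\|\xi\|_q\le\Delta\|h_I\|_q^{1-q/2}\lesssim\Delta.$$
Taking $L_q$-norms in \eqref{point} yields \eqref{goal}, and Proposition \ref{red} applies.
\end{proof}

Combining our constructions with the known obstructions gives the following characterizations.

\begin{cor}\label{char}
Let $Y$ be an infinite-dimensional separable Banach space.
\begin{enumerate}
\item $Y$ has an equivalent norm with property $(\beta)$ if and only if it is a Lipschitz subquotient of $X_p$ for some $1<p<\infty$.
\item $Y$ is superreflexive if and only if it is a Lipschitz subquotient of $\ell_p$ for some $1<p<\infty$. In that case
$$\inf\{p\ge2:Y\text{ is a Lipschitz subquotient of }\ell_p\}=\inf\{q:Y\text{ is $q$-convex}\}.$$
\end{enumerate}
\end{cor}

\begin{proof}
A separable space with property $(\beta)$ has an equivalent AUC norm of some power type \cite[Theorem 6.3]{DKLR}. So (1) follows from Theorem \ref{beta} and \cite[Theorem 4.4]{Z}. A superreflexive space is $q$-convex for some $q$ \cite{P}, and $\ell_p$ is $\max(p,2)$-convex. So (2) follows from Theorem \ref{super} and the result of \cite{MN} quoted in the introduction.
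\end{proof}

\begin{cor}\label{classical}
Let $1<p<\infty$ and $1\le q<\infty$.
\begin{enumerate}
\item $L_q$ is a Lipschitz subquotient of $L_p$ if and only if $1<q\le\max(p,2)$.
\item For $p\ge2$, $\ell_q$ is a Lipschitz subquotient of $\ell_p$ if and only if $1<q\le p$.
\item $\ell_q$ is a Lipschitz subquotient of $X_p$ if and only if $1<q\le p$.
\end{enumerate}
\end{cor}

\begin{proof}
The case $q=p$ is trivial. The other positive statements follow from Theorems \ref{super}, \ref{beta} and \ref{hilbert}, since $L_p$ contains $\ell_p$ and $\ell_2$. The case $q=1$ is excluded by Corollary \ref{char}. Larger values of $q$ are excluded by \cite{MN} in (1) and (2), and by \cite[Corollary 5.2]{DKLR} in (3).
\end{proof}

\begin{rmk}
By Corollary \ref{classical}, neither Theorem \ref{super} nor Theorem \ref{beta} extends to $p<q$. Nor can the subsets be replaced by the whole space in Theorems \ref{super} and \ref{hilbert}, by the results of \cite{JLPS} and \cite{BJLPS} recalled in the introduction. Our proofs of Theorems \ref{super} and \ref{beta} do not cover $p=q$. In particular, we do not know whether every separable $2$-convex space is a Lipschitz subquotient of $\ell_2$.
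\end{rmk}

\end{document}
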